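\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[A pointwise proof of a Sobolev--Orlicz inequality]{A pointwise
  proof of\\ Rumin's Sobolev--Orlicz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a direct proof of Rumin's Sobolev--Orlicz inequality for a
  positive operator $A$ whose spectral projectors $\Pi_\lambda$ map
  $L^1$ to $L^\infty$. Applying Cauchy--Schwarz to the formula
  $f=\int_0^\infty A\Pi_{1/t}f\,dt$ bounds the Orlicz integrand, point
  by point, by an explicit probability density. This requires neither
  an estimate on a negative power of $A$ nor an integration over level
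  sets. The same argument gives the heat version of the inequality,
  with $1/2$ in place of the constant $\ln 2$.
\end{abstract}

\keywords{Sobolev--Orlicz inequality, spectral density,
  ultracontractivity, square function}

\subjclass[2020]{46E35, 46E30, 58J50, 42B25}

\maketitle

\section{Introduction and main results}
\label{sec:introduction}

Let $(X,\mu)$ be a measure space and $A\geq 0$ a self-adjoint operator
on $L^2(X)$. When $e^{-tA}$ is submarkovian, Varopoulos
\cite{Varopoulos} characterised the Sobolev inequalities for $A$ by
the polynomial decay of $\|e^{-tA}\|_{1,\infty}$. Rumin
\cite{Rumin09,Rumin10} showed that the passage from decay to Sobolev
needs no Markov property and works for general decay rates. This makes
it available, for instance, for Laplacians on cochains of any degree.

\smallskip

The purpose of this note is to simplify the proof of Rumin's theorem.
We write $V=(\ker A)^\bot$, $\Pi_V$ for the projector on $V$,
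$\E(f)=\|A^{1/2}f\|_2^2$ for the energy, and
\[
  \Pi_\lambda=\chi_A(]0,\lambda])\,,\qquad
  F(\lambda)=\|\Pi_\lambda\|_{1,\infty}\,,\qquad
  L(t)=\|e^{-tA}\Pi_V\|_{1,\infty}\,.
\]
Both $F$ and $L$ are monotone, since for a bounded positive $P$ the
norm $\|P\|_{1,\infty}$ is the supremum of $\langle Pg,g\rangle$ over
$g\in L^1\cap L^2$ with $\|g\|_1\leq 1$. Functions may be scalar or
take values in a separable Hilbert space. The main result is
\cite[Theorem~1.1]{Rumin09}, with the same hypotheses and constants.

\begin{thm}[Rumin]
  \label{thm:spectral}
  Assume that $F(\lambda)$ and $G(\lambda)=\int_0^\lambda dF(u)/u$ are
  finite for all $\lambda>0$. Set
  $G^{-1}(y)=\sup\{\lambda\geq 0\mid G(\lambda)\leq y\}$ and
  $H(y)=y\,G^{-1}(y)$. Then
  \begin{equation}
    \label{eq:H}
    \int_X H\Bigl(\frac{|f(x)|^2}{4\E(f)}\Bigr)\,d\mu\leq 1
  \end{equation}
  for every non zero $f\in V$ of finite energy.
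\end{thm}

As in \cite{Rumin09}, the finiteness of $G$ includes that $dF$ has no
mass at the origin, that is $F(0^+)=0$. The heat counterpart is
\cite[Theorem~1.2]{Rumin09}, where the bound is $\ln 2$ rather than
$1/2$.

\begin{thm}
  \label{thm:heat}
  Assume that $M(t)=\int_t^\infty L(s)\,ds$ is finite for all
  $t>0$. Set $M^{-1}(y)=\inf\{t>0\mid M(t)\leq y\}$ and
  $N(y)=y/M^{-1}(y)$. Then
  \begin{equation}
    \label{eq:N}
    \int_X N\Bigl(\frac{|f(x)|^2}{4\E(f)}\Bigr)\,d\mu\leq\frac12
  \end{equation}
  for every non zero $f\in V$ of finite energy.
\end{thm}

The functions $H$ and $N$ vanish at $0$ and may take the value
$+\infty$.

\smallskip

The proof in \cite{Rumin09,Rumin10} has two stages. The first is the
operator estimate $\|A^{-1}\Pi_\lambda\|_{1,\infty}\leq G(\lambda)$.
The second, modelled on Chemin and Xu \cite{Chemin-Xu}, compares $f$
with $f-\Pi_\lambda f$ on a level set depending on $\lambda$, and
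integrates in space and in $\lambda$. The later versions of Rumin
\cite{Rumin11} and Frank \cite{Frank} also rest on a low frequency
bound followed by this double integration.

Here both stages are replaced by one pointwise estimate. If $\E(f)=1$,
the functions $f_t=A\Pi_{1/t}f$ integrate to $f$, and $|f_t(x)|^2$ is
a probability density on $\R^+\times X$. By Cauchy--Schwarz, its
marginal on $X$ controls the contribution of small $t$ to $f(x)$,
while its marginal on $\R^+$ controls that of large $t$. As a result
the integrand in \eqref{eq:H} is at most the marginal on $X$.

The tools are classical. Cutting an integral representation of $f(x)$
at a place depending on $x$ is Hedberg's device \cite{Hedberg}. It is
normally used with a maximal function, whose role is played here by a
square function of Littlewood--Paley--Stein type \cite{Stein}. For
Fourier multipliers, our small $t$ estimate is a case of a maximal
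inequality of Hundertmark, Kunstmann, Ried and Vugalter
\cite[\S4]{HKRV}. We compare these arguments in
\S\ref{sec:comparison}. None of their results is used in the proofs.

\section{Proofs of main inequalities}
\label{sec:proofs}

By homogeneity we take $\E(f)=1$ throughout this section.

\subsection{Proof of Theorem~\ref{thm:spectral}}
\label{sec:proof-spectral}

For $t>0$ let
\[
  f_t=A\Pi_{1/t}f\qquad\text{and}\qquad
  \rho(x)=\int_0^\infty|f_t(x)|^2\,dt\,.
\]
For $a>0$ one has $\int_0^{1/a}a\,dt=1$ and $\int_0^{1/a}a^2\,dt=a$.
Since $f\in V$, the spectral theorem turns these identities into
\begin{equation}
  \label{eq:resolution}
  f=\int_0^\infty f_t\,dt\qquad\text{and}\qquad
  \int_X\rho\,d\mu=\int_0^\infty\|f_t\|_2^2\,dt=\E(f)=1\,.
\end{equation}
Moreover $f_t$ is in the range of $\Pi_{1/t}$. Hence for
$g\in L^1\cap L^2$,
\[
  |\langle f_t,g\rangle|^2
  \leq\|f_t\|_2^2\,\langle\Pi_{1/t}g,g\rangle
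  \leq F(1/t)\,\|f_t\|_2^2\,\|g\|_1^2\,,
\]
that is $\|f_t\|_\infty\leq F(1/t)^{1/2}\|f_t\|_2$. Therefore, for
almost every $x$ and all $\lambda>0$, Cauchy--Schwarz gives
\begin{equation}
  \label{eq:pointwise}
  |f(x)|\leq\int_0^{1/\lambda}|f_t(x)|\,dt
  +\int_{1/\lambda}^\infty F(1/t)^{1/2}\,\|f_t\|_2\,dt
  \leq\sqrt{\rho(x)/\lambda}+\sqrt{G(\lambda)}\,,
\end{equation}
because, by Fubini,
\begin{equation}
  \label{eq:tail}
  \int_{1/\lambda}^\infty F(1/t)\,dt
  =\int_0^\lambda\Bigl(\frac1u-\frac1\lambda\Bigr)dF(u)
  \leq G(\lambda)\,.
\end{equation}
Put $y=|f(x)|^2/4$. Whenever $G(\lambda)\leq y$, inequality
\eqref{eq:pointwise} gives $\lambda y\leq\rho(x)$. Thus
$H(y)\leq\rho(x)$, and $\rho$ has integral $1$. \qed

\begin{rem}
  \label{rem:measurability}
  The values $f_t(x)$ have their usual meaning, which we spell out.
  The map $t\mapsto f_t\in L^2(X)$ is left continuous and square
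  integrable. Its range is thus separable, hence carried by a
  $\sigma$-finite part of $X$, and it has a representative in
  $L^2(\R^+\times X)$. The first identity in \eqref{eq:resolution}
  says that $\int_0^Tf_t\,dt=\min(TA,1)f$ tends to $f$ in $L^2$ as
  $T\to\infty$. A subsequence converges almost everywhere, so that
  $|f(x)|\leq\int_0^\infty|f_t(x)|\,dt$ for almost every $x$. By
  Fubini, almost every $x$ also satisfies
  $|f_t(x)|\leq F(1/t)^{1/2}\|f_t\|_2$ for almost every $t$. The null
  set in \eqref{eq:pointwise} is therefore independent of $\lambda$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:heat}}
\label{sec:proof-heat}

Take instead $f_t=Ae^{-tA}f$, and define $\rho$ by the same
formula. The spectral theorem now gives
\[
  f=\int_0^\infty f_t\,dt\qquad\text{and}\qquad
  \int_X\rho\,d\mu=\int_0^\infty\|f_t\|_2^2\,dt=\frac12\,.
\]
From $f_t=e^{-tA/2}\Pi_Vf_{t/2}$ we get
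$|\langle f_t,g\rangle|^2\leq\|f_{t/2}\|_2^2\,
\langle e^{-tA}\Pi_Vg,g\rangle$, whence
$\|f_t\|_\infty\leq L(t)^{1/2}\|f_{t/2}\|_2$. As
$\int_0^\infty\|f_{t/2}\|_2^2\,dt=1$, we find for almost every $x$ and
all $T>0$
\[
  |f(x)|\leq\int_0^T|f_t(x)|\,dt
  +\int_T^\infty L(t)^{1/2}\,\|f_{t/2}\|_2\,dt
  \leq\sqrt{T\rho(x)}+\sqrt{M(T)}\,.
\]
With $y=|f(x)|^2/4$, this gives $y/T\leq\rho(x)$ whenever $M(T)\leq
y$. Thus $N(y)\leq\rho(x)$, and $\rho$ has integral $1/2$. \qed

\section{Relationships with other inequalities and proofs}
\label{sec:relationships}

In this section $f_t$ and $\rho$ are those of
\S\ref{sec:proof-spectral}.

\subsection{Polynomial decay}

The function $G$ enters the proof only through \eqref{eq:tail}.
Theorem~\ref{thm:spectral} therefore still holds when $G$ is replaced
by the smaller function
\[
  G_0(\lambda)=\int_{1/\lambda}^\infty F(1/t)\,dt
  =\int_0^\lambda\frac{F(u)}{u^2}\,du\,.
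\]
If $F(\lambda)\leq C\lambda^\alpha$ with $\alpha>1$, then
$G_0(\lambda)\leq C\lambda^{\alpha-1}/(\alpha-1)$, and we obtain on $V$
\[
  \|f\|_{2\alpha/(\alpha-1)}
  \leq 2\Bigl(\frac{C}{\alpha-1}\Bigr)^{\frac1{2\alpha}}\E(f)^{1/2}\,.
\]
This is the inequality applied to Novikov--Shubin numbers in
\cite[Theorem~1.4]{Rumin09}. Its constant is that of
\cite[\S1]{Rumin09} divided by $\alpha^{1/(2\alpha)}$. We have not
optimised it, and refer to \cite{Frank,HKRV} for work on constants.

\subsection{The Nash--type inequality}

The density $\rho$ also bounds the integrand in
\cite[Theorem~1.3]{Rumin09}, where $G$ need not be finite. Let $f\in
V\cap L^1$ with $\E(f)=1$. By the spectral theorem,
\[
  f-\int_0^{1/\lambda}f_t\,dt=(1-A/\lambda)_+f
  =\frac1\lambda\int_0^\lambda\Pi_uf\,du\,,
\]
and the right side is bounded by $F(\lambda)\|f\|_1$. Hence
$|f(x)|\leq\sqrt{\rho(x)/\lambda}+F(\lambda)\|f\|_1$ for almost every
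$x$ and all rational $\lambda>0$. It follows that
$\lambda|f(x)|^2\leq4\rho(x)$ as soon as
$2F(\lambda)\|f\|_1\leq|f(x)|$. With $F^{-1}$ defined like $G^{-1}$,
integration and homogeneity give
\[
  \int_X|f(x)|^2\,F^{-1}\Bigl(\frac{|f(x)|}{2\|f\|_1}\Bigr)\,d\mu
  \leq4\E(f)\,.
\]
This is the estimate from which Rumin derives his Nash and
Faber--Krahn inequalities.

\subsection{Comparison with earlier proofs}
\label{sec:comparison}

The earlier proofs of \eqref{eq:H} cut $f$ sharply at frequency
$\lambda$, and so have to bound $\|\Pi_\lambda f\|_\infty$ by the
energy. The hypothesis only bounds it by $\|f\|_2$, which is why the
possibly unbounded operator $A^{-1}\Pi_\lambda$ must be studied first.
In \cite[Proposition~2.1]{Rumin09} this takes an operator valued
integration by parts, a cut-off near $0$ and a passage to the limit.
For power laws, Frank \cite[\S3.2]{Frank} shortens this stage by
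writing $A^{-1}\Pi_\lambda$ as a superposition of projectors. The
scalar identity he uses is the one behind the first formula in
\eqref{eq:resolution}. We apply it to $f$ itself. Each $f_t$ then lies
in the range of a single projector, where the hypothesis applies as it
stands, and the norms $\|f_t\|_2$ already carry the energy. No
auxiliary operator is left to estimate.

At high frequencies, the earlier proofs control $f-\Pi_\lambda f$ only
on average in $\lambda$, which leads to the integration over all
levels. Our high frequency part is $\min(A/\lambda,1)f$, and it is at
most $\sqrt{\rho/\lambda}$ for all $\lambda$ at once. One may
therefore simply choose $\lambda$ at each point. For Fourier
multipliers on $\R^n$, the resulting maximal inequality is that of
\cite[\S4]{HKRV} for the symbol $\min(s,1/s)$, also proved there by
Cauchy--Schwarz. In that work, devoted to the
Cwikel--Lieb--Rozenblum bound, the complementary part is estimated in
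Hilbert--Schmidt norm from its Fourier kernel. In
\eqref{eq:pointwise} the single identity
$\int_0^\infty\|f_t\|_2^2\,dt=\E(f)$ handles both parts, on any
measure space.

The simplification concerns inequalities for one function, as stated
in \cite{Rumin09}. We make no claim about their later extensions to
mixed states in \cite{Rumin10,Rumin11,Frank}.

\end{document}
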